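\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Improved Approximation and Hardness for Submodular Maximization under Generalized Assignment Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Submodular generalized assignment (SGA) is the problem of packing items with bin-dependent sizes into bins so as to maximize a monotone submodular function.
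The ratio $1-1/e-\eps$ is attainable when there is one bin, when the sizes do not depend on the bin, and when the objective is linear.
For SGA itself, known methods give only $0.468$.
We prove that $1-1/e$ is unattainable: every $0.584$-approximation needs $\exp(\Omega(\sqrt n))$ value queries.
We also give a randomized polynomial-time $0.527$-approximation.
Following an idea of Liu and Zhang, the algorithm distinguishes two cases according to the budget that the large elements of a bin leave unused.
When this budget is substantial, all guesses of the large elements share one sample of small elements.
When it is small, the entire bin serves as a bicriteria budget for the small elements.
If every element is either tiny or fills its bin, as in our hard instances, the algorithm achieves $0.5838$, which determines the optimal ratio for this class to within $10^{-4}$.
\end{abstract}

\noindent\textbf{Keywords}\enskip Submodular maximization, generalized assignment, knapsack constraints, value oracle lower bounds

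\section{Introduction}
\label{sec:intro}

The generalized assignment problem (GAP) asks for a most profitable packing of items into bins, where the size and the profit of an item may depend on its bin.
It arises in scheduling on unrelated machines~\cite{ST93} and in distributed caching~\cite{FGMS11}.
When the packed items overlap in what they provide, as in coverage with a separate budget for each group of sets~\cite{CK04}, the profit is submodular instead of linear.

We consider \emph{submodular generalized assignment (SGA)} in the following form.
A ground set $V$ of size $n$ is partitioned into $V_1,\ldots,V_m$, and each element has a cost $c(v)\in(0,1]$.
Given value oracle access to a monotone submodular function $f$, we wish to maximize $f(S)$ subject to $c(S\cap V_j)\le 1$ for every bin $j$.
To model items that fit in several bins, create one element for each item--bin pair and let $f$ evaluate the set of distinct items.
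Duplicates can then be deleted at no loss.
Linear GAP is the case $f(S)=\sum_i\max\{p_{ij}:(i,j)\in S\}$, where an empty maximum is zero.

For linear objectives, the rounding of Shmoys and Tardos~\cite{ST93} yields a $1/2$-approximation~\cite{CK05}.
Fleischer et al.~\cite{FGMS11} improved the ratio to $1-1/e-\eps$, and Feige and Vondr\'ak~\cite{FV06} exceeded $1-1/e$ by a small constant.

For submodular objectives, no algorithm with polynomially many queries beats $1-1/e$, even for one bin~\cite{NW78}.
This bound has been matched in increasingly general settings.
Sviridenko~\cite{Svi04} attained it for one bin, and C\u{a}linescu et al.~\cite{CCPV11} attained it for matroids, which covers any number of bins with equal costs.
Kulik, Shachnai, and Tamir~\cite{KST13} obtained $1-1/e-\eps$ for a constant number of knapsack constraints.
Fairstein et al.~\cite{FKNRS22} obtained the same ratio for the submodular multiple knapsack problem, in which the number of bins is arbitrary but an item has the same size in all of them; see also Sun, Zhang, and Zhang~\cite{SZZ23}.

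Much less is known for SGA.
Given a $\beta$-approximation for one bin, filling the bins greedily achieves $\beta/(1+\beta)$~\cite{GS07}.
Running continuous greedy over the feasible sets of the individual bins achieves $1-e^{-\beta}-\eps$.
C\u{a}linescu et al.~\cite{CCPV11} use this method for separable assignment problems, and it carries over to a submodular objective.
With $\beta=1-1/e$, the two ratios are $0.387$ and $0.468$.
We are not aware of a better algorithm, or of any hardness beyond $1-1/e$.
This leaves the following question:
\begin{center}
\emph{Does SGA admit a $(1-1/e-\eps)$-approximation, as all of these special cases do?}
\end{center}

\subsection{Our Contributions}

We show that it does not, and we also raise the achievable ratio above $1/2$.
Table~\ref{tab:comparison} compares the old and new bounds.
Call an instance \emph{$\delta$-bimodal} if every cost is either $1$ or at most $\delta$.
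Throughout, $\alpha=1-1/e$, and $\gamma=0.64503\ldots$ is the unique root of $\gamma+\alpha(1+\ln\gamma)=1$.

\begin{table}[t]
\centering
\caption{Approximation ratios and upper bounds in the value oracle model.}
\label{tab:comparison}
\begin{tabular}{llcc}
\hline
Problem & Reference & Algorithm & Upper bound \\
\hline
One bin & \cite{Svi04,NW78} & $1-1/e$ & $1-1/e$ \\
Multiple knapsack & \cite{FKNRS22,NW78} & $1-1/e-\eps$ & $1-1/e$ \\
\hline
SGA & via \cite{CCPV11,Svi04,NW78} & $0.468$ & $1-1/e\approx 0.632$ \\
SGA & \textbf{This paper} & $0.5276$ & $0.58394$ \\
$\delta$-bimodal SGA, $\delta$ small & \textbf{This paper} & $0.58384$ & $0.58394$ \\
\hline
\end{tabular}
\end{table}

\begin{theorem}
\label{thm:hard}
For all constants $\eps,\delta>0$, every randomized $(1-\gamma^2+\eps)$-approximation algorithm for SGA makes $\exp(\Omega(\sqrt n))$ value queries, even on $\delta$-bimodal instances.
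Here $1-\gamma^2<0.58394$.
\end{theorem}

The bound is unconditional.
Its proof nests two levels of the hiding technique of Mirrokni, Schapira, and Vondr\'ak~\cite{MSV08,Von13}.
An algorithm cannot tell which bins should hold small elements, nor which small elements such a bin should hold.
It cannot spread small elements over all the bins either, because a large element leaves no room for them.

\begin{theorem}
\label{thm:alg}
For every constant $\eps>0$,
\begin{enumerate}
\item SGA has a randomized polynomial-time $(1-e^{-3/4}-\eps)$-approximation, where $1-e^{-3/4}>0.5276$;
\item there is $\delta>0$ such that $\delta$-bimodal SGA has a randomized polynomial-time $(1-e^{-\kappa^*}-\eps)$-approximation, where $\kappa^*=1-\frac1{e-1}-\ln\alpha$ and $1-e^{-\kappa^*}>0.58384$.
\end{enumerate}
\end{theorem}

Our starting point is the algorithm of Liu and Zhang~\cite{LZ26} for a single knapsack.
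They split on the \emph{residual budget} left by the largest optimal element.
If it is substantial, they enumerate it and run a greedy algorithm within each guess.
If it is small, they treat the rest of the optimum as a bicriteria problem, on which the whole budget may be spent.
We apply this dichotomy inside every bin, with a constant number of large elements in place of one, as in~\cite{KST13}.
Enumerating guesses for all $m$ bins would take exponential time, so we maintain a distribution over guesses for each bin and split on its \emph{average} residual budget.

The main new ingredient is Lemma~\ref{lem:shield}.
An independent sample of small elements may collect only an $\alpha$ fraction of the value of the optimal ones, and this loss is what produces the ratio $1-e^{-\alpha}\approx0.468$.
The lemma shows that the loss occurs only to the extent that the sample overlaps the optimal elements.
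The overlap lowers their marginal value from then on, so the loss is incurred only for a limited time.

We borrow several tools.
The Poisson process analysis follows~\cite{CCPV07}.
Exponentially weighted averages of gradients come from non-oblivious local search~\cite{FW14}, and their use in online gradient ascent follows~\cite{ZDCHY22,PA24}.
The final rounding is a standard alteration argument~\cite{KST13,CVZ14}.

\subsection{Paper Organization}

Section~\ref{sec:pre} fixes notation and states the tools we cite.
Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.
Section~\ref{sec:alg} presents the algorithm, which needs a \emph{schedule} for each bin.
Sections~\ref{sec:large} and~\ref{sec:small} construct schedules for large and small residual budgets, and complete the proof of Theorem~\ref{thm:alg}.
Section~\ref{sec:conclusion} lists the remaining gaps.

\section{Preliminaries}
\label{sec:pre}

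Let $\HH$ be the class of monotone submodular functions $h$ with $h(\varnothing)=0$.
We may assume $f\in\HH$, and we write $\OPT$ for the optimal value.
Put $h(S\mid T)=h(S\cup T)-h(T)$ and $(t)_+=\max\{t,0\}$.
For $h\in\HH$, the marginal value $h(S\mid T)$ is subadditive in $S$ and nonincreasing in $T$, and
\begin{equation}
0\le h(S)-h(S\mid T)\le h(T). \label{eq:overlap}
\end{equation}
In Sections~\ref{sec:alg}--\ref{sec:small}, \emph{a set function applied to random sets denotes its expected value}.
Different random sets in one expression are independent unless we couple them explicitly.

Let $\nu$ assign an \emph{intensity} $\nu_U\ge0$ to each member $U$ of a finite family of subsets of $V$, called \emph{atoms}.
The random set $P(\nu)$ is the union of the atoms chosen when each $U$ is chosen independently with probability $1-e^{-\nu_U}$.
If all atoms are single elements, we write $c(\nu)=\sum_v c(v)\nu_v$.

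\begin{lemma}
\label{lem:poisson}
Let $h\in\HH$, $S\subseteq V$, and $G(b)=\E\,h(S\cup P(b\nu))$. Then
\[ G'(b)=\sum_U\nu_U\,\E\,h(U\mid S\cup P(b\nu)). \]
Consequently, $G$ is nondecreasing and concave on $[0,\infty)$.
\end{lemma}

\begin{proof}
The partial derivative with respect to the intensity of $U$ is the probability that $U$ is not chosen, times the expected marginal value of $U$ with respect to $S$ and the other chosen atoms.
This equals $\E\,h(U\mid S\cup P(b\nu))$.
The sets $P(b\nu)$ can be coupled so that they grow with $b$, so $G'$ is nonincreasing.
\end{proof}

We use two known results.

\begin{lemma}[\cite{Hoe63}]
\label{lem:hoeffding}
The average of $K$ independent random variables with values in an interval of length $w$ exceeds its mean by more than $t$ with probability at most $\exp(-2Kt^2/w^2)$.
\end{lemma}

\begin{lemma}[\cite{Zin03}]
\label{lem:ogd}
Let $X\subseteq[0,1]^D$ be closed and convex, and let $x^1\in X$.
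For $t=1,\ldots,N$, let $\|g^t\|_\infty\le G$, and let $x^{t+1}$ be the Euclidean projection of $x^t+g^t/(G\sqrt N)$ onto $X$.
Then $\sum_{t=1}^N\langle g^t,o-x^t\rangle\le GD\sqrt N$ for every $o\in X$.
\end{lemma}

We describe the algorithm with exact real arithmetic.
As usual, polynomially many bits of precision change its guarantee only negligibly.

\section{The Hardness Result}
\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}.
Fix $\sigma\in(0,1/4)$ and an integer $\ell\ge 2\ln(1/\sigma)/\sigma$.

We first describe a function that hides a set.
Let $Y\subseteq V$ be partitioned into $K$ groups of equal size, at least $\ell$.
A \emph{transversal} $A$ contains exactly one element of each group.
Define $p(x)=e^{-x}$ for $0\le x\le\sigma$, and $p(x)=e^{-\sigma}(1+\sigma-x)$ for $\sigma\le x\le1$.
For $S\subseteq V$, put $x=|S\cap A|/K$ and $y=|S\cap(Y\setminus A)|/K$, and let
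\[
\varphi_A(S)=\min\{1-p(x)e^{-y},\,1-\sigma\},\qquad
\bar\varphi_Y(S)=\min\{1-e^{-x-y},\,1-\sigma\}.
\]
The second function does not depend on $A$.

The instance has $m=k$ bins, where $k$ is large and even.
Bin $j$ has a set $Y_j$ of $k\ell$ \emph{light} elements of cost $1/k$, partitioned into $k$ groups of size $\ell$.
It also has $\ell$ \emph{heavy} elements of cost $1$.
Thus $n=k(k+1)\ell$, and the instance is $\delta$-bimodal once $k\ge1/\delta$.
Arrange the bins in $k/2$ pairs, and partition the set $Y_0$ of all heavy elements into $k/2$ groups, one for each pair.

Choose independent uniform transversals $A_j$ of $Y_j$, for $j=0,\ldots,k$.
Let $J$ be the set of bins that contain no element of $A_0$.
Then $J$ contains one bin from each pair, chosen uniformly and independently.
Define
\[
u(S)=\frac2k\sum_{j\in J}\varphi_{A_j}(S),\qquad
v(S)=\frac2k\sum_{j\in[k]\setminus J}\varphi_{A_j}(S),\qquad
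\bar u(S)=\frac1k\sum_{j\in[k]}\bar\varphi_{Y_j}(S),
\]
and, for $u,v\in[0,1]$,
\[
\Psi(u,v)=1-\Bigl(1-\frac{u+v}2\Bigr)^2+\frac14\bigl((|u-v|-\sigma)_+\bigr)^2.
\]
With $\theta=\gamma/(\alpha+\gamma)$, the objective $f$ and a reference function $\bar f$ are
\[
f=\theta\,\Psi(u,v)+(1-\theta)\,\varphi_{A_0},\qquad
\bar f=\theta\bigl(1-(1-\bar u)^2\bigr)+(1-\theta)\,\bar\varphi_{Y_0}.
\]
The function $\bar f$ does not depend on the random choices.

\subsection{The Analysis}

We show that $f$ has a feasible set of value nearly $1$, that $\bar f$ has none of value above $1-\gamma^2$, and that the two are hard to distinguish.

\begin{lemma}
\label{lem:gadget}
The function $\varphi_A$ has the following properties.
\begin{enumerate}
\item $\varphi_A\in\HH$ and $\varphi_A(A)=1-\sigma$.
\item For every fixed $S$ and a uniform transversal $A$, $\Pr[\varphi_A(S)\ne\bar\varphi_Y(S)]\le e^{-\sigma^2K/2}$.
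\end{enumerate}
\end{lemma}

\begin{proof}
The function $p$ is positive, decreasing and convex.
Before the truncation at $1-\sigma$, an element of $A$ has marginal value $(p(x)-p(x+1/K))e^{-y}$, and an element of $Y\setminus A$ has marginal value $p(x)e^{-y}(1-e^{-1/K})$.
Both are nonnegative and nonincreasing in $x$ and $y$.
Truncation preserves membership in $\HH$.
Since $p(1)\le\sigma$, the first item follows.

For the second item, $p(x)\le e^{-x}$ gives $\bar\varphi_Y\le\varphi_A\le1-\sigma$.
If $|S\cap Y|\ge K\ln(1/\sigma)$, both functions therefore equal $1-\sigma$.
Otherwise $x$ is an average of $K$ independent indicators, and its mean is at most $\ln(1/\sigma)/\ell\le\sigma/2$.
The two functions agree whenever $x\le\sigma$, so Lemma~\ref{lem:hoeffding} gives the bound.
\end{proof}

\begin{lemma}
\label{lem:yes}
For every outcome of the random choices, $f\in\HH$, $f\le1$, and $\OPT\ge1-2\sigma$.
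\end{lemma}

\begin{proof}
We have
\[
\frac{\partial\Psi}{\partial u}=1-\frac{u+v}2+\frac{\operatorname{sgn}(u-v)}2\,(|u-v|-\sigma)_+\ \ge\ 1-\max\{u,v\}\ \ge\ 0.
\]
This derivative is continuous and piecewise linear.
Its slope in $u$ is $-1/2$ or $0$, and its slope in $v$ is $-1/2$ or $-1$, so it is nonincreasing in both variables.
By symmetry, the same holds for $\partial\Psi/\partial v$.
Adding an element to $S$ increases at most one of $u(S)$ and $v(S)$, by an amount that is nonincreasing in $S$.
Hence $\Psi(u,v)$ is a monotone submodular set function.
Since $\Psi(0,0)=0$ and $\Psi(1,1)=1$, we get $f\in\HH$ and $f\le1$.

The set $A_0\cup\bigcup_{j\in J}A_j$ is feasible.
On this set, $\varphi_{A_0}=1-\sigma$ and $\Psi(u,v)=\Psi(1-\sigma,0)\ge1-\frac32\sigma$.
\end{proof}

\begin{lemma}
\label{lem:no}
Every feasible set $S$ satisfies $\bar f(S)\le1-\gamma^2$.
\end{lemma}

\begin{proof}
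Let $z$ be the fraction of bins in which $S$ has no heavy element.
Each such bin holds at most $k$ light elements, and every other bin holds a single heavy element and nothing else.
Therefore $\bar u(S)\le\alpha z$ and $\bar\varphi_{Y_0}(S)\le1-e^{-2(1-z)}$, so
\[
\bar f(S)\le\Phi(z):=\theta\bigl(1-(1-\alpha z)^2\bigr)+(1-\theta)\bigl(1-e^{-2(1-z)}\bigr).
\]
The function $\Phi$ is concave.
At $z_0=1+\ln\gamma$ we have $1-\alpha z_0=e^{-(1-z_0)}=\gamma$.
Thus $\Phi'(z_0)=2\theta\alpha\gamma-2(1-\theta)\gamma^2=0$, and the maximum of $\Phi$ is $\Phi(z_0)=1-\gamma^2$.
\end{proof}

\begin{lemma}
\label{lem:indist}
For every fixed set $S$, $\Pr[f(S)\ne\bar f(S)]\le(k+3)e^{-\sigma^2k/4}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gadget}, $\varphi_{A_j}(S)=\bar\varphi_{Y_j}(S)$ holds for all $j=0,\ldots,k$, except with probability $(k+1)e^{-\sigma^2k/4}$.
Consider
\[
\Delta=\frac2k\Bigl(\sum_{j\in J}\bar\varphi_{Y_j}(S)-\sum_{j\in[k]\setminus J}\bar\varphi_{Y_j}(S)\Bigr).
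\]
This is an average of $k/2$ independent mean-zero variables in $[-1,1]$, one for each pair of bins.
By Lemma~\ref{lem:hoeffding}, $|\Delta|\le\sigma$ except with probability $2e^{-\sigma^2k/4}$.
If neither exception occurs, then $|u(S)-v(S)|\le\sigma$ and $u(S)+v(S)=2\bar u(S)$, so $f(S)=\bar f(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Consider an algorithm that makes at most $e^{\sigma^2k/8}$ queries, and fix its random bits.
Run it with the oracle $\bar f$.
Its queries and its output form a fixed list of sets.
By Lemma~\ref{lem:indist} and a union bound, $f$ agrees with $\bar f$ on the whole list with probability at least $1-\sigma$, provided $k$ is large.
In that event the algorithm returns the same set on $f$, and this set has value at most $1-\gamma^2$ by Lemma~\ref{lem:no}.

Averaging over the random bits, there is an outcome of $f$ on which the expected value of the output is at most $1-\gamma^2+\sigma$.
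By Lemma~\ref{lem:yes}, the ratio is at most $(1-\gamma^2+\sigma)/(1-2\sigma)$, which is below $1-\gamma^2+\eps$ for small $\sigma$.
Finally, $k=\Theta(\sqrt n)$.
\end{proof}

\section{The Algorithm}
\label{sec:alg}

Fix $\eps\in(0,1/10]$, and put $\eta=\eps^3$, $\delta=\eta^2$, and $L=\lceil\delta^{-2}\rceil$.

A \emph{type} of bin $j$ is a set $B\subseteq V_j$ with $|B|\le L$ and $c(B)\le1$.
It represents a guess of the large elements of the bin.
Its \emph{residual budget} is $\rho_B=1-c(B)$, and its \emph{small elements} are
\[ N_B=\{v\in V_j\setminus B:\ c(v)\le\delta\rho_B\}. \]
Note that $N_B=\varnothing$ if $\rho_B=0$.
For a $\delta$-bimodal instance we allow only the empty type and the singletons of cost $1$.

Let $X_j$ be the polytope of all vectors $(q,y)$, indexed by the types $B$ of bin $j$ and the pairs $(B,v)$ with $v\in N_B$, such that
\[
q\ge0,\qquad \sum_Bq_B=1,\qquad 0\le y_{B,v}\le q_B,\qquad \sum_{v\in N_B}c(v)\,y_{B,v}\le\rho_Bq_B.
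\]
The product $X=X_1\times\cdots\times X_m$ has $D=n^{O(L)}$ coordinates.
For a type $B$ and a set $A\subseteq N_B$, let $\mathbf 1_{B,A}$ be the vector with $q_B=1$, with $y_{B,v}=1$ for $v\in A$, and with zeros elsewhere.
It lies in $X_j$ whenever $c(B\cup A)\le1$.

We turn a point of $X_j$ into a random set that grows over time.
Call a pair $(B,\nu)$ \emph{admissible} if $B$ is a type, $\nu$ is an intensity vector on single elements of $V_j$, $c(\nu)\le\rho_B$, and every element with positive intensity costs at most $\eta\rho_B$.

\begin{definition}
\label{def:schedule}
A \emph{schedule} of length $\kappa$ for $x\in X_j$ consists of finitely many random sets $W_i\subseteq V_j$ with continuously differentiable \emph{masses} $w_i:[0,\kappa]\to[0,1]$.
The masses are nondecreasing, $w_i(0)=0$, and $\sum_iw_i(\kappa)\le1$.
The \emph{state} $R(\tau)$ equals $W_i$ with probability $w_i(\tau)$, and is empty with the remaining probability.
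We require that for each $\tau$ and each $h\in\HH$ there is a linear function $\lambda$ such that
\begin{enumerate}
\item[(S1)] $\lambda(\mathbf 1_{B,A})\ge h(B\cup A\mid R(\tau))$ for every type $B$ and every $A\subseteq N_B$;
\item[(S2)] $\lambda(x)=\sum_iw_i'(\tau)\,h(W_i)$;
\item[(S3)] each coefficient of $\lambda$ is a sum of at most four terms $\beta\,h(S\mid T)$, where $\beta\in[-1,1]$ and the random sets $S,T$ can be sampled in polynomial time, neither depending on $h$.
\end{enumerate}
We also require that
\begin{enumerate}
\item[(S4)] there is a random admissible pair $(B,\nu)$, which can be sampled in polynomial time, such that $h(B\cup P(\nu))\ge h(R(\kappa))$ for every $h\in\HH$.
\end{enumerate}
\end{definition}

Conditions (S1) and (S2) say that the bin gains value as fast as its optimal contents would, up to a linear error term.
Condition (S4) says that the final state can be packed.

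Suppose that we have a schedule of length $\kappa$ for each bin at a point $x=(x_1,\ldots,x_m)\in X$.
Let $R_1(\tau),\ldots,R_m(\tau)$ be their states, taken independently, and define
\[
F_x(\tau)=f\Bigl(\bigcup_jR_j(\tau)\Bigr),\qquad
h_{j,\tau}(S)=f\Bigl(S\Bigm|\bigcup_{i\ne j}R_i(\tau)\Bigr).
\]
Let $\lambda_{j,\tau}$ be the linear function of bin $j$ for the time $\tau$ and the function $h_{j,\tau}\in\HH$.
Define the vector $g(x)$ by
\[
\langle g(x),x'\rangle=\int_0^\kappa e^{\tau-\kappa}\sum_j\lambda_{j,\tau}(x'_j)\,d\tau.
\]
Let $M=\max_vf(\{v\})$, so that $M\le\OPT$ and $f(V)\le nM$; we may assume $M>0$.
By (S3), sampling $\tau$ and then each term once gives an unbiased estimate of $g(x)$ whose entries have absolute value at most $4nM$.

Algorithm~\ref{alg:main} performs gradient ascent along these estimates.
In each iteration it also rounds the current point, and at the end it returns the best set found.

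\begin{algorithm}[tb]
\DontPrintSemicolon
\caption{Gradient Ascent over Residual Budgets $+$ Rounding}
\label{alg:main}
\KwIn{Instance $(V_1,\ldots,V_m,f,c)$, parameters $\eps$ and $\kappa$.}
Let $x^1\in X$ be arbitrary, and let $N\gets\lceil(4nD/\eps)^2\rceil$.\;
\For{$t=1$ \KwTo $N$}{
  \ForEach{bin $j$}{
    Construct a schedule of length $\kappa$ for $x^t_j$.\;
    Sample the admissible pair $(B_j,\nu_j)$ of (S4), and sample $Z_j\gets P((1-2\eps)\nu_j)$.\;
    Let $Z'_j$ be the longest suffix of $Z_j$, in a fixed order of $V$, with $c(Z'_j)\le\rho_{B_j}$.\;
  }
  $S^t\gets\bigcup_j(B_j\cup Z'_j)$.\;
  Sample an unbiased estimate $g^t$ of $g(x^t)$.\;
  Let $x^{t+1}$ be the projection of $x^t+g^t/(4nM\sqrt N)$ onto $X$.\;
}
\Return the set among $S^1,\ldots,S^N$ with the largest value.
\end{algorithm}

\subsection{The Analysis}

We first show that some near-optimal solution is represented in $X$.

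\begin{lemma}
\label{lem:structure}
There is a feasible set $O$ with $f(O)\ge(1-\delta)\OPT$ such that, for every $j$, $O\cap V_j=B_j\cup A_j$ for a type $B_j$ and a set $A_j\subseteq N_{B_j}$.
\end{lemma}

\begin{proof}
For a $\delta$-bimodal instance, every feasible set has this form.
In general, list an optimal solution bin by bin.
Within a bin, always list next an element of largest marginal value with respect to the elements already listed, and call this value its \emph{contribution}.
The contributions sum to $\OPT$ and are nonincreasing within each bin.

Let $B_j$ consist of the first $L$ listed elements of bin $j$, or of all of them if there are fewer.
The others have total cost at most $\rho_{B_j}$, so at most $1/\delta$ of them lie outside $N_{B_j}$.
Each of these accounts for at most a $1/L$ fraction of the contribution of the bin.
Delete them.
By submodularity, the remaining set has value at least the sum of its contributions, which is at least $(1-1/(\delta L))\OPT\ge(1-\delta)\OPT$.
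\end{proof}

Fix this set $O$, and let $o\in X$ be the point with $o_j=\mathbf 1_{B_j,A_j}$.
The next lemma shows that either the schedules reach a good value or $g(x)$ points towards $o$.

\begin{lemma}
\label{lem:process}
For every $x\in X$, $F_x(\kappa)\ge(1-e^{-\kappa})f(O)-\langle g(x),o-x\rangle$.
\end{lemma}

\begin{proof}
The value $F_x(\tau)$ is affine in the masses of each bin.
Its partial derivative with respect to the mass of a set $W_i$ of bin $j$ is $h_{j,\tau}(W_i)$.
By (S2), $F_x'(\tau)=\sum_j\lambda_{j,\tau}(x_j)$.
Monotonicity, subadditivity and (S1) give
\begin{align*}
f(O)&\le F_x(\tau)+\sum_jh_{j,\tau}(O\cap V_j\mid R_j(\tau))
\le F_x(\tau)+\sum_j\lambda_{j,\tau}(o_j)\\
&=F_x(\tau)+F_x'(\tau)+\sum_j\lambda_{j,\tau}(o_j-x_j).
\end{align*}
Multiply by $e^{\tau-\kappa}$, integrate over $[0,\kappa]$, and use $F_x(0)=0$.
\end{proof}

\begin{lemma}
\label{lem:round}
The set $S^t$ is feasible.
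Given $x^t$, its expected value is at least $(1-3\eps)F_{x^t}(\kappa)$.
\end{lemma}

\begin{proof}
Feasibility holds because $c(Z'_j)\le1-c(B_j)$.
Replace $R_j(\kappa)$ by $B_j\cup P(\nu_j)$, one bin at a time.
Applying (S4) to the expected marginal value with respect to the other bins shows that no replacement decreases the expectation.
So $\bigcup_j(B_j\cup P(\nu_j))$ has expected value at least $F_{x^t}(\kappa)$.

Now condition on the pairs $(B_j,\nu_j)$, and put $B=\bigcup_jB_j$ and $Z=\bigcup_jZ_j$.
By the concavity in Lemma~\ref{lem:poisson},
\[ f(B\cup Z)\ge(1-2\eps)\,f\Bigl(\bigcup_j(B_j\cup P(\nu_j))\Bigr). \]
Consider an element $v$ with positive intensity in bin $j$, and write $\rho=\rho_{B_j}>0$.
The total cost of the elements of $Z_j$ after $v$ has mean at most $(1-2\eps)\rho$ and variance at most $\eta\rho^2$.
If $v\in Z_j$, then $v$ is discarded only if this cost exceeds $(1-\eta)\rho\ge(1-\eps)\rho$.
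By Chebyshev's inequality, that happens with probability at most $\eta/\eps^2=\eps$, and it is independent of $v$ and of the elements before $v$.

For every outcome, the value of $S^t$ is at least $f(B)$ plus the sum, over the kept elements $v$, of the marginal value of $v$ with respect to $B$ and the elements of $Z$ before $v$.
Taking expectations gives $f(S^t)\ge f(B)+(1-\eps)f(Z\mid B)\ge(1-\eps)f(B\cup Z)$.
\end{proof}

\begin{theorem}
\label{thm:framework}
Suppose that a schedule of length $\kappa$ can be constructed in polynomial time for every bin $j$ and every point of $X_j$.
Then Algorithm~\ref{alg:main} is a polynomial-time $(1-e^{-\kappa}-5\eps)$-approximation.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ogd}, $\frac1N\sum_t\langle g^t,o-x^t\rangle\le4nMD/\sqrt N\le\eps\,\OPT$ for every outcome.
Given $x^t$, the expectation of $g^t$ is $g(x^t)$.
By Lemmas~\ref{lem:structure}--\ref{lem:round}, the average expected value of $S^1,\ldots,S^N$ is therefore at least
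\[ (1-3\eps)\bigl((1-e^{-\kappa})(1-\delta)-\eps\bigr)\OPT\ge(1-e^{-\kappa}-5\eps)\OPT. \]
For constant $\eps$, both $D$ and $N$ are polynomial in $n$, and each projection is a convex quadratic program of polynomial size.
\end{proof}

\subsection{The Overlap Lemma}

Both of our schedules rest on the following lemma.
For $s\ge1$, define
\[
\omega_s(b)=\frac{s\,e^{s(b-1)}}{1-e^{-s}},\qquad
\zeta(s)=\frac1{1-e^{-s}}-\frac1s,\qquad
\chi(s)=\int_0^{\zeta(s)}\frac{sz}{1+sz}\,dz=\zeta(s)-\frac{\ln(1+s\zeta(s))}s.
\]
The function $\omega_s$ is a probability density on $[0,1]$ with mean $\zeta(s)$.
The derivative of this mean in $s$ is the variance of the density, so $\zeta$ and $\chi$ are increasing.
All integrals over $b$ below are over $[0,1]$.

\begin{lemma}
\label{lem:shield}
Let $h\in\HH$, $s\ge1$, $\mu\in[0,1]$, and let $\nu$ be an intensity vector.
Write $P_b=P(b\nu)$, $H(b)=h(P_b)$, $\zeta=\zeta(s)$, and
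\[ \Gamma=\int\omega_s(b)H(b)\,db-\min\{\mu,\zeta\}\,H(1). \]
\begin{enumerate}
\item For every random set $Z$ independent of the sets $P_b$,
\[ (1-\mu)\,h(Z)+\mu\,h(Z\mid P_1)\le\Gamma+\int\omega_s(b)\,h(Z\mid P_b)\,db. \]
\item $\displaystyle \Gamma+\frac1s\int\omega_s(b)H'(b)\,db=\Bigl(\frac1s+(\zeta-\mu)_+\Bigr)H(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poisson}, $h(Z\cup P_b)=H(b)+h(Z\mid P_b)$ is concave in $b$.
It is therefore at least $(1-b)h(Z)+b\,h(Z\cup P_1)$.
Integrating against $\omega_s$ gives
\[
(1-\zeta)\,h(Z)+\zeta\,h(Z\mid P_1)\le\int\omega_s(b)\bigl(H(b)+h(Z\mid P_b)\bigr)\,db-\zeta H(1).
\]
Replacing $\zeta$ by $\mu$ on the left adds $(\zeta-\mu)(h(Z)-h(Z\mid P_1))$, which is at most $(\zeta-\mu)_+H(1)$ by Eq.~\eqref{eq:overlap}.
Since $\zeta-(\zeta-\mu)_+=\min\{\mu,\zeta\}$, the first item follows.

For the second item, $e^{s(b-1)}(sH+H')$ is the derivative of $e^{s(b-1)}H$, and $H(0)=0$.
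Hence $\int\omega_s(H+H'/s)\,db=H(1)/(1-e^{-s})=(1/s+\zeta)H(1)$.
Now subtract $\min\{\mu,\zeta\}H(1)$.
\end{proof}

The second item tells us how fast the mass of $P_1$ has to grow.
For $Q\in[0,1]$ and $s\ge1$, let $\mu_{Q,s}$ be the solution of
\begin{equation}
\mu'(\tau)=Q\Bigl(\frac1s+(\zeta(s)-\mu(\tau))_+\Bigr),\qquad\mu(0)=0. \label{eq:ode}
\end{equation}
Explicitly, $\mu(\tau)=(1-e^{-Q\tau})/(1-e^{-s})$ until this value reaches $\zeta(s)$, and $\mu$ is linear afterwards.

\begin{lemma}
\label{lem:mass}
For every $\tau\ge0$, $0\le\mu_{Q,s}(\tau)-Q\tau/s\le\chi(s)$.
\end{lemma}

\begin{proof}
This is trivial for $Q=0$.
Otherwise, write $\zeta=\zeta(s)$ and change variables using Eq.~\eqref{eq:ode}:
\[
\mu(\tau)-\frac{Q\tau}s=\int_0^\tau Q\,(\zeta-\mu(t))_+\,dt=\int_0^{\mu(\tau)}\frac{(\zeta-z)_+}{1/s+(\zeta-z)_+}\,dz\le\chi(s).\qedhere
\]
\end{proof}

It remains to construct the schedules.
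Fix a bin $j$ and a point $x=(q,y)\in X_j$, and define
\[
Q=\sum_{B:\,\rho_B>0}q_B,\qquad\bar\rho=\sum_Bq_B\rho_B,\qquad\bar y_v=\sum_{B:\,v\in N_B}y_{B,v}.
\]
Then $c(\bar y)\le\bar\rho\le Q$, and $\bar\rho/Q$ is the average residual budget of the types that do not fill the bin.
For another vector $x'=(q',y')$, we define $Q'$ and $\bar y'$ in the same way; they are linear in $x'$.
We split according to whether $\bar\rho$ is at least $Q/s_0$, where $s_0=1.52$.

\section{The Schedule for \texorpdfstring{$\bar\rho\ge Q/s_0$}{Large Residual Budgets}}
\label{sec:large}

When the residual budgets are large, all types use one common sample of small elements, and each type takes a part of it proportional to its residual budget.

Let $s=Q/\bar\rho\in[1,s_0]$ and $\mu=\mu_{Q,s}$.
Let $\nu$ have an atom $B$ of intensity $\pi_B=q_B\rho_B/\bar\rho$ for each type $B$, and a separate atom $\{v\}$ of intensity $\bar y_v/\bar\rho$ for each element $v$.
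If $Q=0$, take $s=1$ and $\nu=0$.
Write $P_b=P(b\nu)$.
The schedule consists of
\begin{itemize}
\item each type $B$, with mass $\tau q_B(1-\rho_B)$;
\item the random set $P_1$, with mass $\mu(\tau)$.
\end{itemize}
The set $P_1$ need not fit in the bin, so condition (S4) will require an argument.

\begin{lemma}
\label{lem:large}
This is a schedule of length $\kappa$ whenever
\[ \kappa+(2-1/s)\,\chi(s)+\eta\le1. \]
The term $\eta$ may be omitted if no type has $0<\rho_B<\eta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mass}, $\mu(\kappa)=\kappa\bar\rho+\xi$ for some $\xi\in[0,\chi(s)]$.
The final masses thus sum to $\kappa+\xi\le1$.
Fix $\tau$ and $h$, and let $H$ and $\Gamma$ be as in Lemma~\ref{lem:shield}, with $\mu=\mu(\tau)$.
Define
\[
\lambda(x')=\sum_Bq'_B(1-\rho_B)h(B)+Q'\,\Gamma+\int\omega_s(b)\Bigl(\sum_Bq'_B\rho_B\,h(B\mid P_b)+\sum_v\bar y'_v\,h(v\mid P_b)\Bigr)db.
\]
Condition (S3) holds, since an integral against $\omega_s$ is an expectation over $b$.

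\textbf{Condition (S1).}
Write $R=R(\tau)$.
If $\rho_B=0$, then $A=\varnothing$ and $\lambda(\mathbf 1_{B,A})=h(B)\ge h(B\mid R)$.
Otherwise, let $Z$ be $B\cup A$ with probability $\rho_B$, and $A$ with the remaining probability.
By subadditivity,
\[ h(B\cup A\mid R)\le(1-\rho_B)h(B)+h(Z\mid R). \]
The state $R$ equals $P_1$ with probability $\mu(\tau)$, so the first item of Lemma~\ref{lem:shield} gives
\begin{align*}
h(Z\mid R)&\le(1-\mu(\tau))\,h(Z)+\mu(\tau)\,h(Z\mid P_1)\\
&\le\Gamma+\int\omega_s(b)\Bigl(\rho_B\,h(B\mid P_b)+\sum_{v\in A}h(v\mid P_b)\Bigr)db.
\end{align*}
These two inequalities yield (S1).

\textbf{Condition (S2).}
At $x'=x$, the expression in parentheses in the definition of $\lambda$ equals $\bar\rho H'(b)=(Q/s)H'(b)$, by Lemma~\ref{lem:poisson}.
The second item of Lemma~\ref{lem:shield} and Eq.~\eqref{eq:ode} then give
\[ \lambda(x)=\sum_Bq_B(1-\rho_B)h(B)+\mu'(\tau)H(1). \]

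\textbf{Condition (S4).}
If $Q=0$, the state is a type, and we use the pairs $(B,0)$.
Assume $Q>0$, and write $T_\rho=P(\rho\bar y/\bar\rho)$ and $T=T_1$.
Since $\sum_B\pi_B=1$, concavity in Lemma~\ref{lem:poisson} gives
\[ h(P_1)\le h(T)+\sum_B\pi_B\,h(B\mid T)=\sum_B\pi_B\,h(B\cup T). \]
Substituting $\mu(\kappa)=\kappa\bar\rho+\xi$, we obtain
\begin{equation}
h(R(\kappa))\le\sum_B\Bigl(\kappa q_B\bigl((1-\rho_B)h(B)+\rho_Bh(B\cup T)\bigr)+\xi\pi_B\,h(B\cup T)\Bigr). \label{eq:virtual}
\end{equation}
For $\rho\in[0,1]$, we have
\[
(1-\rho)h(B)+\rho\,h(B\cup T)\le h(B\cup T_\rho),\qquad
h(B\cup T)\le h(B\cup T_\rho)+(1-\rho)h(T).
\]
The first inequality is concavity.
For the second, couple $T_\rho\subseteq T$; then submodularity and concavity give $h(B\cup T)-h(B\cup T_\rho)\le h(T)-h(T_\rho)\le(1-\rho)h(T)$.

Put $k_B=\kappa q_B+\xi\pi_B$.
By these inequalities, the term of $B$ in Eq.~\eqref{eq:virtual} is at most
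\[ k_B\,h(B\cup T_{\rho_B})+\xi\pi_B(1-\rho_B)\,h(T). \]
We use this bound when $\rho_B\ge\eta$.
When $\rho_B<\eta$, we instead use $h(B\cup T)\le h(B)+h(T)$, which bounds the same term by
\[ k_B\,h(B)+\bigl(\xi\pi_B(1-\rho_B)+k_B\rho_B\bigr)h(T). \]

Every element in the support of $\bar y$ costs at most $\delta=\eta^2$, and $c(\bar y)\le\bar\rho$.
Hence each set in these two bounds arises from an admissible pair, namely $(B,\rho_B\bar y/\bar\rho)$ with $\rho_B\ge\eta$, or $(B,0)$, or $(\varnothing,\bar y/\bar\rho)$.
The coefficients do not depend on $h$.
By the Cauchy--Schwarz inequality, $\sum_B\pi_B\rho_B=\sum_Bq_B\rho_B^2/\bar\rho\ge\bar\rho/Q=1/s$.
Also $\sum_Bk_B=\kappa+\xi\le1$.
The coefficients therefore sum to at most
\[
\kappa+\xi+\xi(1-1/s)+\sum_{B:\,\rho_B<\eta}k_B\rho_B\le\kappa+(2-1/s)\chi(s)+\eta,
\]
and the last sum on the left vanishes if no type has $0<\rho_B<\eta$.
By assumption the total is at most $1$.
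We use the coefficients as probabilities, and give the remaining probability to $(\varnothing,0)$.
\end{proof}

\section{The Schedule for \texorpdfstring{$\bar\rho<Q/s_0$}{Small Residual Budgets}}
\label{sec:small}

When the residual budgets are small, each type fills its residual budget with its own small elements.
This recovers an $\alpha$ fraction of their marginal value.
To recover the remaining $1/e$ fraction, we sometimes give up the large elements and spend the whole bin on small ones.
This is the bicriteria step: the budget is then more than $s_0$ times the average that the small elements need.

Let $s=s_0$ and $\mu=\mu_{Q,s}$.
For each type $B$, let $\nu^B_v=y_{B,v}/q_B$ for $v\in N_B$, with $\nu^B=0$ if $q_B=0$.
Let $\nu=(s/Q)\,\bar y$.
Write $W^B_b=B\cup P(b\nu^B)$ and $P_b=P(b\nu)$.
The schedule consists of
\begin{itemize}
\item the random set $W^B_1$ for each type $B$, with mass $\tau q_B$;
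\item the random set $P_1$, with mass $\mu(\tau)/e$.
\end{itemize}

\begin{lemma}
\label{lem:small}
This is a schedule of length $\kappa$ whenever
\[ \kappa/s_0+\chi(s_0)\le1\qquad\text{and}\qquad\kappa+\frac{\kappa/s_0+\chi(s_0)}e\le1. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mass}, $\mu(\kappa)\le1$, and the final masses sum to at most $1$.
Each pair $(B,\nu^B)$ is admissible by the definition of $X_j$.
The pair $(\varnothing,\nu)$ is admissible because $c(\nu)\le s_0\bar\rho/Q<1$.
So (S4) holds with equality.

Fix $\tau$ and $h$, and let $H$ and $\Gamma$ be as in Lemma~\ref{lem:shield}, with $\mu=\mu(\tau)$.
Define $\lambda=\lambda_1+\lambda_2/e$, where
\begin{align*}
\lambda_1(x')&=\sum_B\biggl(\frac{q'_B\,h(B)}e+\int e^{b-1}\Bigl(q'_B\,h(W^B_b)+\sum_{v\in N_B}y'_{B,v}\,h(v\mid W^B_b)\Bigr)db\biggr),\\
\lambda_2(x')&=Q'\,\Gamma+\int\omega_s(b)\sum_v\bar y'_v\,h(v\mid P_b)\,db.
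\end{align*}
Condition (S3) holds as before.

\textbf{Condition (S1).}
Write $\mu$ for $\mu(\tau)$.
The state equals $P_1$ with probability $\mu/e$, and $1-\mu/e=\alpha+(1-\mu)/e$.
Hence
\begin{align*}
h(B\cup A\mid R(\tau))&\le h(B)+\Bigl(1-\frac\mu e\Bigr)h(A\mid B)+\frac\mu e\,h(A\mid P_1)\\
&\le\Bigl(\frac{h(B)}e+\alpha\,h(B\cup A)\Bigr)+\frac1e\Bigl((1-\mu)h(A)+\mu\,h(A\mid P_1)\Bigr).
\end{align*}
For every $b$, we have $h(B\cup A)\le h(W^B_b)+\sum_{v\in A}h(v\mid W^B_b)$.
Since $\int e^{b-1}db=\alpha$, the first parenthesis in the last line is at most $\lambda_1(\mathbf 1_{B,A})$.
If $\rho_B>0$, the second parenthesis is at most $\lambda_2(\mathbf 1_{B,A})$, by the first item of Lemma~\ref{lem:shield} and subadditivity.
If $\rho_B=0$, then $A=\varnothing$, and both of these quantities are zero.

\textbf{Condition (S2).}
Let $G_B(b)=h(W^B_b)$.
By Lemma~\ref{lem:poisson}, the term of $B$ in $\lambda_1(x)$ equals
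\[ q_B\Bigl(\frac{G_B(0)}e+\int e^{b-1}\bigl(G_B(b)+G_B'(b)\bigr)\,db\Bigr)=q_B\,G_B(1). \]
By Lemma~\ref{lem:poisson}, the second item of Lemma~\ref{lem:shield}, and Eq.~\eqref{eq:ode},
\[ \lambda_2(x)=Q\Bigl(\Gamma+\frac1s\int\omega_s(b)H'(b)\,db\Bigr)=\mu'(\tau)H(1). \]
Thus $\lambda(x)=\sum_Bq_B\,h(W^B_1)+\mu'(\tau)\,h(P_1)/e$, as required.
\end{proof}

We can now choose the length of the schedules.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For the first item, take $\kappa=3/4$.
Direct evaluation gives $\zeta(s_0)=0.62204\ldots$ and $\chi(s_0)<0.1843$, and we have $\eta\le0.001$.
If $\bar\rho\ge Q/s_0$, then $s\le s_0$.
Since $\chi$ is increasing,
\[ \kappa+(2-1/s)\chi(s)+\eta\le0.75+1.3422\cdot0.1843+0.001<1, \]
and Lemma~\ref{lem:large} supplies a schedule.
If $\bar\rho<Q/s_0$, then
\[ \kappa/s_0+\chi(s_0)<0.6778\qquad\text{and}\qquad0.75+0.6778/e<1, \]
and Lemma~\ref{lem:small} supplies a schedule.

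For the second item, every type of a $\delta$-bimodal instance has $\rho_B\in\{0,1\}$.
Hence $\bar\rho=Q$ and $s=1$, and Lemma~\ref{lem:large} applies without the term $\eta$.
It supplies a schedule of length
\[ 1-\chi(1)=1-\frac1{e-1}-\ln\alpha=\kappa^*=0.876698\ldots \]
In both cases, Theorem~\ref{thm:framework} completes the proof after rescaling $\eps$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We proved that SGA cannot be approximated within $0.584$ with polynomially many value queries.
This separates it from linear GAP and from the submodular multiple knapsack problem.
By splitting on the residual budget of each bin, we also improved the achievable ratio from $0.468$ to $0.527$.

We have not determined the exact threshold.
For $\delta$-bimodal instances with small $\delta$, it lies between $0.58384$ and $0.58394$.
For general instances, it lies between $0.5276$ and $0.58394$.
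It remains open whether bins with intermediate residual budgets make the problem harder, or only call for better schedules.

\end{document}
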